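\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Grid minors in planar graphs]{Grid minors in planar graphs of given branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t\ge2$ be an integer, and let $G$ be a planar graph with no $t\times t$ grid minor.
We prove that $G$ has branch-width at most $2t$.
This is optimal up to an additive constant of two, and determines a coefficient
that Gu and Tamaki had placed between $2$ and $3$.
It follows that $G$ has tree-width at most $3t-1$; the best previous bound was $4t+4$.
We also show that the tree-width can exceed $(2+\varepsilon)t$ for a fixed $\varepsilon>0$,
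contrary to a conjecture of Grigoriev, Marchal and Usotskaya.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The {\em $t\times t$ grid} is the Cartesian product of two paths on $t$ vertices.
A graph $G$ has a {\em $t\times t$ grid minor} if this grid can be obtained from $G$
by deleting vertices and edges and contracting edges.
We are interested in how large the width of a planar graph must be to force such a minor.

A {\em branch-decomposition} of $G$ is a tree whose leaves are the edges of $G$
and whose other vertices have degree three.
Each edge of the tree splits $E(G)$ into two sets, and its {\em order} is the number of
vertices of $G$ incident with members of both.
The {\em branch-width} of $G$ is the least $w$ such that some branch-decomposition
has no edge of order greater than $w$.
Robertson and Seymour~\cite{GM10} showed that a graph of branch-width $w\ge2$
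has tree-width between $w-1$ and $3w/2-1$.

Let $G$ be a planar graph with no $t\times t$ grid minor.
Robertson, Seymour and Thomas~\cite{RST} proved that $G$ has tree-width at most $6t-5$,
and Grigoriev~\cite{Gri} lowered this to $5t-6$.
Gu and Tamaki~\cite{GuTam} proved that $G$ has branch-width at most $3t-3$,
and hence tree-width at most $(9t-11)/2$.
They also showed that the product of a cycle of length $2t-2$ and a path on $t-1$ vertices
has branch-width $2t-2$ and no $t\times t$ grid minor.
This left the best coefficient of $t$ for branch-width somewhere between $2$ and $3$.
Recently Cames van Batenburg, Claus, Joret, Petit, Raymond and Robinson~\cite{CCJPRR}
improved the bound on tree-width to $4t+4$; the best lower bound they record is $2t-3$.

Our main result determines the coefficient for branch-width.

\begin{thm}
\label{main}
Let $t\ge2$ be an integer, and let $G$ be a planar graph with no $t\times t$ grid minor.
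Then $G$ has branch-width at most $2t$.
\end{thm}

By the example above, $2t$ cannot be replaced by $2t-3$.
The inequality of Robertson and Seymour gives the following.

\begin{cor}
\label{cor:tw}
Let $t\ge2$ be an integer. Every planar graph with no $t\times t$ grid minor
has tree-width at most $3t-1$.
\end{cor}

Grigoriev, Marchal and Usotskaya~\cite{GMU} conjectured that the correct bound for tree-width
is $2t+o(t)$. Theorem~\ref{main} proves the analogous statement for branch-width,
but the conjecture itself is false.

\begin{thm}
\label{example}
There exists $\varepsilon>0$ such that for every sufficiently large integer $t$
some planar graph with no $t\times t$ grid minor has tree-width greater than $(2+\varepsilon)t$.
\end{thm}

To explain the method, let $G$ be a connected graph drawn in the sphere.
Its {\em radial graph} $R$ has as vertices the vertices and faces of $G$, with one edge
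for each occurrence of a vertex on the boundary walk of a face.
The faces of $R$ correspond to the edges of $G$, and the dual of $R$ is the {\em medial graph} of $G$.
Inkmann and Thomas~\cite{InkTho} proved that the planar double covers of
minor-minimal $k$-representative projective plane graphs are minor-minimal of branch-width $w=2k$.
Their lower bound comes from the antipodal map: the two lifts of a point are at distance
at least $w$ in $R$.
A general planar graph has no such symmetry, but we show that it still has one pair of points,
at distance exactly $w$, that behaves like a pair of antipodes.
From this pair we construct an equator, and then we unfold the sphere into a square,
as one opens the four flaps of an envelope.
For Theorem~\ref{example} we use another feature of the double covers:
their medial graphs consist of $w$ cycles, every two of which cross.
We keep the crossings and destroy the antipodal symmetry.

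We find the antipodal pair in Section~\ref{sec:pairs}, and deduce Theorem~\ref{main}
in Section~\ref{sec:upper}. Section~\ref{sec:examples} contains the proof of Theorem~\ref{example},
and can be read independently.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Antipodal pairs}
\label{sec:pairs}

In this section $G$ is a $2$-connected loopless graph of branch-width $w\ge3$ drawn in the sphere,
and $R$ is its radial graph.
Vertices, edges, paths and distances refer to $R$ unless we say otherwise.
The graph $R$ is simple and bipartite, and each of its faces is bounded by a cycle of length four;
we call the faces {\em squares}.
The {\em sides} of a cycle are the two closed disks that it bounds, which we also regard as sets of squares.
For a set $X$ of squares let $\delta(X)$ be the number of edges incident with exactly one member of $X$.

A {\em carving} is a tree whose leaves are the squares and whose other vertices have degree three.
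Each of its edges splits the squares into a set $X$ and its complement,
and the {\em width} of the carving is the largest of the numbers $\delta(X)$.
The following combines Theorems~5.1 and~7.2 of Seymour and Thomas~\cite{SeyThoRat}.

\begin{thm}
\label{carving}
The minimum width of a carving is $2w$. It is attained by a carving in which
every edge splits the squares into the two sides of a cycle.
\end{thm}

Since no carving has width less than $2w$, the duality theorem for tangles
\cite[Section~3]{GM10}, applied to the symmetric submodular function $\delta$, yields the next statement.

\begin{thm}
\label{tangle}
There is a family of sets $X$ of squares, each with $\delta(X)<2w$ and called {\em small}, such that
\begin{itemize}
\item[(T1)] if $\delta(X)<2w$, then $X$ or its complement is small,
\item[(T2)] no three small sets (not necessarily distinct) cover all squares,
\item[(T3)] every set consisting of one square is small.
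\end{itemize}
\end{thm}

We fix such a family. By (T1) and (T2) it also satisfies
\begin{itemize}
\item[(T4)] if $\delta(X)<2w$ and $X$ is covered by two small sets, then $X$ is small.
\end{itemize}

A {\em complex} is a set of vertices, edges and squares that contains the ends of each of its edges
and the edges of each of its squares.
The {\em perimeter} $\per(K)$ of a complex $K$ is the number of pairs $(e,\sigma)$
such that $e$ is an edge of $K$ and $\sigma\notin K$ is a square incident with $e$.
This is twice the number of edges of $K$ minus four times the number of its squares, and so
\[
\per(K\cup L)+\per(K\cap L)=\per(K)+\per(L).
\]
If $X$ is the set of squares of $K$, then $\delta(X)\le\per(K)$.
A {\em patch} is a connected complex of perimeter less than $2w$ whose set of squares is small.
For instance, every path of length less than $w$ is a patch.

We say that vertices $p,q$ form an {\em antipodal pair} if $\dist(p,q)=w$ and no patch contains both.
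The second condition is a variant of being as far apart as possible in the metric that
Robertson and Seymour~\cite{GM11} associate with a tangle.
Our task is to satisfy it together with the first.
We begin with a standard uncrossing argument.

\begin{lemma}
\label{closure}
Let $A$ be a connected complex that is contained in a patch.
Among the patches of minimum perimeter containing $A$ there is one, denoted by $\cl(A)$,
that contains all the others.
If $B\supseteq A$ is also a connected complex contained in a patch, then $\cl(A)\subseteq\cl(B)$.
\end{lemma}

\begin{proof}
Let $K,L$ be patches containing $A$, where $K$ has minimum perimeter.
Then $\per(K\cap L)\ge\per(K)$, for otherwise the component of $K\cap L$ containing $A$
would be, by (T4), a patch of smaller perimeter.
Hence $\per(K\cup L)\le\per(L)$, and $K\cup L$ is a patch by (T4).
Taking $L$ of minimum perimeter gives the first assertion, and taking $L=\cl(B)$ gives the second.
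\end{proof}

Patches of the form $\cl(A)$ will be called {\em closed}.
If $K$ is closed, then every patch properly containing $K$ has larger perimeter; in particular, $\cl(K)=K$.

\begin{lemma}
\label{twoways}
For $i=1,2$ let $K_i$ be a closed patch, and let $L_i$ be a connected complex properly containing $K_i$
with $\per(L_i)\le\per(K_i)$. Then some square of $L_1\cap L_2$ does not belong to $K_1$.
\end{lemma}

\begin{proof}
The complex $L_i$ is not a patch, and so by (T1) the squares outside $L_i$ form a small set.
By (T2) these two sets and $K_1$ do not cover all squares.
\end{proof}

\begin{lemma}
\label{patches}
Let $K,L$ be closed patches, possibly equal.
\begin{itemize}
\item[(i)] Every closed walk of length less than $2w$ is contained in a patch.
\item[(ii)] Every shortest path between two vertices of $K$ is contained in $K$.
\item[(iii)] Every cycle in $K\cup L$ has exactly one side contained in $K\cup L$.
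\end{itemize}
\end{lemma}

\begin{proof}
(i) The edges used an odd number of times by the walk form the boundary of a set $X$ of squares,
and by (T1) we may choose $X$ to be small.
The walk and $X$ generate a connected complex.
An edge used an odd number of times contributes one to its perimeter,
any other edge of the walk contributes at most two, and the remaining edges contribute nothing.
Thus the complex is a patch.

(ii) If not, then some shortest path $J$ has both ends in $K$, but no edge or internal vertex in $K$.
Since $K$ is connected, the region of its complement that contains the interior of $J$ is an open disk,
and $J$ divides it into two regions $D_1,D_2$.
The boundary walk of $D_i$ consists of $J$ and a walk $W_i$ in $K$ between the ends of $J$.
Adding $J$ and everything in $D_i$ to $K$ gives a connected complex of perimeter
$\per(K)-|W_i|+|J|\le\per(K)$, where $|\cdot|$ denotes length.
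These two complexes contradict Lemma~\ref{twoways}.

(iii) By (T2) at most one side lies in $K\cup L$. Suppose that neither does.
Among the squares on one side that are not in $K\cup L$, choose a maximal non-empty set $X$
that is connected via shared edges.
Every edge incident with exactly one square of $X$ belongs to $K\cup L$.
Let $k$ be the number of incident pairs $(e,\sigma)$ with $e\in K$ and $\sigma\in X$,
and define $l$ in the same way using $L$. Then $k+l>0$.
If $k\ge l$, then $K$ and $X$ generate a connected complex of perimeter at most
$\per(K)-k+l\le\per(K)$; otherwise the same holds for $L$.
Doing this on both sides of the cycle gives two complexes that contradict Lemma~\ref{twoways}.
\end{proof}

\begin{thm}
\label{antipodal}
There exists an antipodal pair.
\end{thm}

\begin{proof}
It suffices to find a path of length $w$ that is contained in no patch.
Indeed, such a path is a shortest path by Lemma~\ref{patches}(i),
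and if a patch contained both its ends, then the closure of that patch would contain the whole path
by Lemma~\ref{patches}(ii).
Suppose, then, that every path of length at most $w$ is contained in a patch.

Let $C$ be a cycle of length at most $2w$, written as the union of two paths $A,B$ of length at most $w$.
By Lemma~\ref{patches}(iii) exactly one side of $C$ lies in $\cl(A)\cup\cl(B)$; we call it {\em light}.
We claim that the light side does not depend on $A$ and $B$.
If $|C|<2w$, then it is the small side, by (T4).
If $|C|=2w$, then it is enough to compare $A,B$ with the paths $A',B'$ obtained by moving
both ends one step in the same direction around $C$.
Suppose that the sides $X,Y$ of $C$ satisfy
\[
X\subseteq\cl(A)\cup\cl(B)\qquad\text{and}\qquad Y\subseteq\cl(A')\cup\cl(B').
\]
Let $K=\cl(A\cap A')$ and $L=\cl(B\cap B')$.
Perimeters are even. If $\per(K)=2w-2$, then $\cl(A)=K=\cl(A')$,
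because these patches contain $K$ and do not have larger perimeter.
Then three patches cover all squares, contrary to (T2).
Hence $\per(K)\le2w-4$, and similarly $\per(L)\le2w-4$.
The complex $J=K\cup L\cup C$ arises from $K\cup L$ by adding at most two edges, and so
\[
\delta(X\setminus J)+\delta(Y\setminus J)\le\per(J)\le4w-4.
\]
By symmetry we may assume that $\delta(X\setminus J)<2w$. Then $X\setminus J$ is small by (T4).
But $X\setminus J$, $\cl(A')$ and $\cl(B')$ cover all squares. This contradiction proves the claim.

Now take a carving as in Theorem~\ref{carving}, and direct each of its edges away from the light side
of the corresponding cycle.
Some vertex of the tree has no outgoing edge, and by (T3) it is not a leaf.
Thus the squares are partitioned into the light sides of three cycles, each of length at most $2w$.
The union of these cycles has three faces, each bounded by a cycle, and hence it consists of
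three internally disjoint paths $P_1,P_2,P_3$ with common ends.
If all three have length at most $w$, then their closures cover the three light sides, contrary to (T2).
So we may assume that $|P_1|>w$.
Let $A$ consist of the first $w$ edges of $P_1$, and for $j=2,3$ let $B_j$ consist of $P_j$
and the rest of $P_1$. Then $|B_j|\le w$.
The light side of $P_1\cup P_j$ lies in $\cl(A)\cup\cl(B_j)$, and that of $P_2\cup P_3$ lies in
$\cl(P_2)\cup\cl(P_3)\subseteq\cl(B_2)\cup\cl(B_3)$. Again this contradicts (T2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bound}
\label{sec:upper}

We keep the notation of Section~\ref{sec:pairs}, and assume that $w=2t+1$, where $t\ge2$.
Let $p,q$ be an antipodal pair, and let $A$ be a shortest path between them,
with vertices $p=a_0,a_1,\ldots,a_w=q$.
Since $w$ is odd, we may assume that $p$ is a face of $G$.
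Let $o=a_t$, and let $d(x)=\dist(o,x)$.

A {\em height function} is an integer-valued function on $V(R)$ whose values at adjacent vertices
differ by exactly one. Thus $d$ is a height function, and its values around a square are either
$i,i+1,i+2,i+1$ or $i,i+1,i,i+1$, for some $i$.
Let $R^+$ be the triangulation obtained from $R$ by adding in each square the diagonal that joins
the two corners of value $i+1$.
The next lemma extends $A$ to an equator, and maps the equator to the boundary of a tilted rectangle
with corners $(0,t)$, $(t,0)$, $(2t+1,t+1)$ and $(t+1,2t+1)$.

\begin{lemma}
\label{equator}
There exist a cycle of $R^+$ consisting of $A$, a path $Q$ from $q$ to a vertex $z$,
and a path $P$ from $z$ to $p$, and height functions $f,h$, such that
\begin{itemize}
\item[(i)] $f(a_i)=i$ and $h(a_i)=|i-t|$ for $i=0,1,\ldots,w$,
\item[(ii)] $h-f=t$ and $t\le h\le w$ on $V(P)$,
\item[(iii)] $h+f=3t+2$ and $t+1\le h\le w$ on $V(Q)$.
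\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be a breadth-first spanning tree of $R$ rooted at $o$, and let $T_x$ be its path from $o$ to $x$.
Call $x$ {\em far} if $d(x)\ge w$, and otherwise let $K_x=\cl(T_x)$.
If $xy$ is an edge of $R$ with $d(x)<d(y)<w$, then $K_y$ contains $T_x$ and $xy$
by Lemma~\ref{patches}(ii), and hence $K_x\subseteq K_y$.
Let $U_p$ consist of the far vertices and the vertices $x$ with $p\in K_x$, and define $U_q$ similarly.
Then $p\in U_p$ and $q\in U_q$. We have
\begin{equation}
\label{triangle}
d(x)+d(y)+\dist(x,y)\ge2w\qquad\text{for all $x\in U_p$ and $y\in U_q$.}
\end{equation}
If $x$ or $y$ is far, this follows from the triangle inequality.
If neither is far and (\ref{triangle}) fails, then by Lemma~\ref{patches}(i) some closed patch
contains $T_x$ and $T_y$. It then contains $K_x$ and $K_y$, and hence both $p$ and $q$, which is impossible.

By (\ref{triangle}) every vertex of $U_p\cap U_q$ is far.
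Putting $y=q$ or $x=p$ in (\ref{triangle}) we see that $d\ge t$ on $U_p$, that $d\ge t+1$ on $U_q$,
and that $U_p\cap V(A)=\{p\}$ and $U_q\cap V(A)=\{q\}$.

Next we locate a far vertex $z_0$ opposite to $o$, using fundamental cycles as in~\cite{LipTar}.
Call an edge $e\in E(R)\setminus E(T)$ {\em near} if neither of its ends is far.
Near edges exist, because a square incident with $o$ has no far corner.
The fundamental cycle $C_e$ of a near edge $e$ has length less than $2w$; let $X_e$ be its small side.
The edges not in $T$ form a spanning tree $T^*$ of the dual of $R$,
and $X_e$ is a component of $T^*\setminus e$.
Hence, by (T2), any two of the sets $X_e$ are nested or disjoint.
Choose $X_e$ maximal, and let $\sigma\notin X_e$ be the other square incident with $e$.
Then $\sigma$ belongs to no $X_{e'}$, for such a set would contain both squares incident with $e$,
and so would properly contain $X_e$.

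Suppose that $\sigma$ has no far corner.
Then the sets $X_{e'}$, for the edges $e'\notin E(T)$ of $\sigma$, partition the squares other than $\sigma$.
Let $x$ be a corner of $\sigma$ with $d(x)$ minimum, and let $y$ be the opposite corner.
Each of the two paths from $x$ to $y$ around $\sigma$ forms, together with $T_x$ and $T_y$,
a closed walk of length less than $2w$.
By (T4) the union of the at most two sets $X_{e'}$ with $e'$ on that path is small.
These two unions and $\{\sigma\}$ contradict (T2).
Thus $\sigma$ has a far corner $z_0$. It lies on none of the cycles $C_e$ with $e$ near,
and hence in none of the disks $X_e$.

We claim that $p$ and $z_0$ are joined by a path of $R^+$ with all vertices in $U_p$.
If not, then, since $R^+$ is a triangulation, they are separated by a cycle of $R^+$ disjoint from $U_p$.
Replace each diagonal of this cycle by two edges through a corner of its square at which $d$ is minimum.
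That corner is not in $U_p$, by the inclusion $K_x\subseteq K_y$ noted above.
We obtain a closed walk in $R$, disjoint from $U_p$, that separates $p$ from $z_0$ modulo two.
Modulo two the walk is the sum of the cycles $C_e$ over its edges $e\notin E(T)$, all of which are near.
Let $e$ be such an edge, and let $y$ be its end with $d(y)$ larger.
Then $C_e\subseteq K_y$, and so $X_e\subseteq K_y$ by Lemma~\ref{patches}(iii) and (T4).
As $p\notin K_y$, the disk $X_e$ contains neither $p$ nor $z_0$.
Thus none of these cycles separates $p$ from $z_0$, a contradiction that proves the claim.

The same argument applies to $q$. Hence $R^+$ has a path from $p$ to $q$ that is divided by a far vertex $z$
into a path $P$ in $U_p$ and a path $Q$ in $U_q$.
By moving $z$ towards $p$ for as long as it remains far, we may assume that $d(z)=w$.
Then $A\cup Q\cup P$ is a cycle.

Let $h(x)=d(x)$ if $d(x)\le w$, and otherwise let $h(x)$ be the one of $w-1,w$ that has the parity of $d(x)$.
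Then $h$ is a height function, and it satisfies the inequalities in (ii) and (iii). Moreover,
\begin{equation}
\label{triangle2}
h(x)+h(y)+\dist(x,y)\ge2w\qquad\text{for all $x\in V(P)$ and $y\in V(Q)$.}
\end{equation}
If $d(x),d(y)\le w$, this is (\ref{triangle}).
If $d(x)>w\ge d(y)$, then $h(x)\ge w-1$ and $h(y)+\dist(x,y)\ge w+1$, and symmetrically.
If $d(x),d(y)>w$, then $x\ne y$, and so the left-hand side, which is even, is at least $2w-1$.
Finally, let
\[
f(y)=\min\Bigl\{3t+2-h(y),\ \min_{x\in V(P)}\bigl(h(x)-t+\dist(x,y)\bigr)\Bigr\}.
\]
This is a minimum of height functions congruent to $h+t$ modulo two, and hence is a height function.
On $P$ it equals $h-t$, and on $Q$ it equals $3t+2-h$ by (\ref{triangle2}).
In particular $f(p)=0$ and $f(q)=w$, which forces $f(a_i)=i$.
\end{proof}

A {\em quadrilateral} is a closed disk whose boundary is divided into four consecutive closed arcs
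$S_1,S_2,S_3,S_4$. We need two known facts. The first is a form of the Hex theorem;
in it $S_2$ and $S_4$ may be single points.

\begin{lemma}
\label{hex}
Let $\varphi$ be a piecewise linear function on a quadrilateral, with $\varphi\le c$ on $S_1$
and $\varphi\ge c$ on $S_3$. Then $\varphi^{-1}(c)$ contains an arc from $S_2$ to $S_4$.
\end{lemma}

The second is from~\cite[Section~6]{RST}; see also~\cite[Section~4.4]{HHHW}.

\begin{lemma}
\label{grid}
Let $H$ be a graph drawn in a quadrilateral. If $H$ has $t$ disjoint paths from $S_1$ to $S_3$
and $t$ disjoint paths from $S_2$ to $S_4$, with all $4t$ ends distinct,
then $H$ has a $t\times t$ grid minor.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $G$ be a planar graph that is minor-minimal subject to having branch-width at least $2t+1$.
We must find a $t\times t$ grid minor.
By minimality $G$ is loopless and $2$-connected, and its branch-width is exactly $2t+1$,
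because deleting an edge lowers it by at most one.
Let $P,Q,z,f,h$ be as in Lemma~\ref{equator}, and let $\Delta,\Delta'$ be the closed disks
bounded by $A\cup Q\cup P$.

Regard each square as a Euclidean square in which the edge of $G$ and the added edge of $R^+$
are straight diagonals, possibly the same one. Extend $f$ and $h$ linearly over the triangles of $R^+$.
On $V(G)$ the function $f$ is odd, and $h\equiv t+1\pmod2$. We observe that
\begin{equation}
\label{levels}
\text{if $i$ is odd, then $f^{-1}(i)$ and $h^{-1}(i+t)$ lie in the drawing of $G$.}
\end{equation}
Indeed, if such a set meets a triangle, then it does so in a vertex of $G$, in an edge of $G$,
or in the segment from a vertex of $G$ to the center of the square.

We now cut $\Delta'$ into four flaps.
Below, all arcs are piecewise linear, and all perturbations are so slight that they change $f$ and $h$
by less than $1/4$.
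We have $h\le t$ on the subpath of $A$ from $p$ to $a_{2t}$, and $h\ge t$ on the rest of the boundary
of $\Delta'$. By Lemma~\ref{hex} there is an arc in $\Delta'$ from $p$ to $a_{2t}$ on which $h=t$.
Append the edge $a_{2t}q$, and perturb the result to an arc $Y_0$ from $p$ to $q$
that otherwise lies in the interior of $\Delta'$.
By Lemma~\ref{hex} the part of $\Delta'$ bounded by $A\cup Y_0$ contains an arc $Y_1$ from $o$ to $Y_0$
on which $f=t$.
Since $f\le t+1$ on $P$ and $f\ge t+1$ on $Q$, the other part contains an arc from $z$ to $Y_0$
on which $f=t+1$; perturb it to an arc $Y_2$ that meets $P\cup Q$ only in $z$.
We stop $Y_1$ and $Y_2$ when they first reach $Y_0$.
They do not end in the portion of $Y_0$ that comes from the edge $a_{2t}q$,
because $f\ge2t\ge t+2$ on that edge.

The set $Y=Y_0\cup Y_1\cup Y_2$ is a tree with leaves $p,o,q,z$.
It divides $\Delta'$ into four flaps, each attached to $\Delta$ along one path.
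Define functions $u,v$ on the complement of $Y$ in the sphere by
\[
(u,v)=\begin{cases}
(f,\ h)&\text{on $\Delta$,}\\
(t-h,\ t-f)&\text{on the flap between $p$ and $o$,}\\
(h+t,\ f-t)&\text{on the flap between $o$ and $q$,}\\
(3t+2-h,\ 3t+2-f)&\text{on the flap along $Q$,}\\
(h-t,\ f+t)&\text{on the flap along $P$.}
\end{cases}
\]
By Lemma~\ref{equator} the formulas agree along the four paths, and so $u$ and $v$ are continuous.

Let $D$ be the complement of a thin open regular neighborhood of $Y$. We make $D$ into a quadrilateral.
The arc $S_2$ runs along both sides of $Y_1$, turning around $o$, and $S_4$ runs along both sides of $Y_2$,
turning around $z$. The remaining two arcs follow $Y_0$, with $S_1$ turning around $p$ and $S_3$ around $q$.
If the neighborhood is thin enough, then the formulas give
\[
u<1\text{ on }S_1,\quad u>2t-1\text{ on }S_3,\quad v<1\text{ on }S_2,\quad v>2t\text{ on }S_4.
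\]
By Lemma~\ref{hex}, for each $i=1,3,\ldots,2t-1$ there is an arc in $D$ from $S_2$ to $S_4$ on which $u=i$.
Likewise, for each of the $t$ integers $j\in\{1,\ldots,2t\}$ with $j\equiv t+1\pmod2$
there is an arc from $S_1$ to $S_3$ on which $v=j$.
Arcs of the same kind are disjoint.
Those of the first kind avoid $S_1\cup S_3$, and those of the second kind avoid $S_2\cup S_4$.
Hence, if chosen minimal, the arcs meet the boundary of $D$ only in their $4t$ distinct ends.
By (\ref{levels}) they all lie in the drawing of $G$.
Their union is therefore a subgraph of $G$ with $4t$ pendant edges added.
It has a $t\times t$ grid minor by Lemma~\ref{grid}.
Since the grid has minimum degree two, so does $G$ have such a minor.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Planar graphs of large tree-width which have no large grid}
\label{sec:examples}

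We first show that pairwise intersecting cycles in the medial graph force large tree-width.
We use the easy half of~\cite{SeyThoSearch}: if $G$ has a family of connected subgraphs,
every two of which intersect or are joined by an edge, and no set of at most $k$ vertices meets them all,
then $G$ has tree-width at least $k$.

\begin{lemma}
\label{bramble}
Let $b\ge3$ be an integer, and let $G$ be a connected plane graph whose medial graph $M$ has $b$
edge-disjoint cycles, every two of which share a vertex. Then $G$ has tree-width at least $b-2$.
\end{lemma}

\begin{proof}
Call these cycles {\em lines}, and identify $V(M)$ with $E(G)$.
Let $\Omega\subseteq V(G)$ have size at most $b-2$.
Partition $E(G)$ into {\em bridges}: a bridge is either a single edge with both ends in $\Omega$,
or the set of edges incident with a component of $G\setminus\Omega$. Each bridge is connected in $M$.
By a {\em shore} we mean a union of bridges $Y$ such that $Y$ and its complement $\overline Y$ are
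non-empty and connected in $M$.
The edges between $Y$ and $\overline Y$ are dual to a cycle of the radial graph
whose vertices in $V(G)$ all belong to $\Omega$. Thus there are fewer than $2b$ such edges,
and so one of $Y,\overline Y$ contains a line. Only one does, since lines intersect.
If $Z$ is a bridge, then every component of $M\setminus Z$ is a shore.

We claim that some bridge meets every line. Suppose not.
Then some shore contains a line; let $Y$ be a minimal one.
If only one bridge $Z\subseteq Y$ has a neighbor in $\overline Y$, then the components of $M\setminus Z$
are $\overline Y$ and proper subsets of $Y$, and so $Z$ meets every line.
Hence at least two bridges do, and $Y$ can be partitioned into shores $Y_1,Y_2$,
both adjacent to $\overline Y$.
The edges joining different sets among $Y_1,Y_2,\overline Y$ are dual to three internally disjoint paths
with common ends in the radial graph.
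The vertices of $G$ on these paths belong to $\Omega$, and so there are at most $2|\Omega|+2<2b$ such edges.
Thus some line uses none of them, and lies in $Y_1$ or $Y_2$. This contradiction proves the claim.

Let $Z_\Omega$ be a bridge that meets every line.
A vertex of $M$ lies on at most two lines, and so $Z_\Omega$ comes from a component $G_\Omega$
of $G\setminus\Omega$.
If $Z_{\Omega'}$ were disjoint from $Z_\Omega$, then it would lie in a component $Y$ of $M\setminus Z_\Omega$;
but $Y$ contains no line, so $\overline Y$ contains one, and $Z_{\Omega'}$ would miss it.
Hence every two of the graphs $G_\Omega$ intersect or are joined by an edge, and the lemma follows.
\end{proof}

Our cycles will be circles on the unit sphere $S^2\subseteq\mathbb R^3$. For $n=(n_1,n_2,n_3)\in S^2$ let
\[
\psi(n)=(n_1^5+n_2^3)/100\qquad\text{and}\qquad C_n=\{x\in S^2: x\cdot n=\psi(n)\}.
\]
Then $C_{-n}=C_n$, $|\psi|\le1/50$ and $|\nabla\psi|\le1/10$.
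For a circle or circular arc $\gamma$ let $\ell(\gamma)$ be the expected value of $|\gamma\cap C_n|$,
where $n$ is uniformly distributed.
This is the integral-geometric way of producing a metric with prescribed geodesics; see~\cite{AlvBer}.
Odd perturbations of the round sphere were used in a similar spirit by Balacheff, Croke and Katz~\cite{BCK}
to make the shortest closed geodesic longer than twice the diameter.

\begin{lemma}
\label{circles}
{\rm(i)} If $m\ne\pm n$, then $C_m$ and $C_n$ cross in two points.

{\rm(ii)} There is a continuous function $F$ on tangent vectors, homogeneous of degree one and
positive on non-zero vectors, such that $\ell(\gamma)=\int F(\gamma,\gamma')$.

{\rm(iii)} For distinct $x,y\in S^2$, only finitely many circles $C$ through $x$ and $y$
satisfy $\ell(C)\ge2$.
\end{lemma}

\begin{proof}
(i) We may assume that $m=n\cos\theta+e\sin\theta$, where $e$ is a unit vector orthogonal to $n$
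and $0<\theta\le\pi/2$. The planes of both circles contain $\psi(n)n+\lambda e$, where
$\lambda=(\psi(m)-\psi(n)\cos\theta)/\sin\theta$.
Since $|\lambda|\le\pi/20+1/50$, this point is inside the sphere.

(ii) The set $\Gamma_x=\{n:x\in C_n\}$ is a regular closed curve, close to the great circle orthogonal to $x$,
that depends smoothly on $x$. By the coarea formula we may take
\[
F(x,\xi)=\frac1{4\pi}\int_{\Gamma_x}\frac{|\xi\cdot n|}{|\nabla_n(x\cdot n-\psi(n))|}\,dn .
\]

(iii) Let $m$ be a unit normal of the plane of $C$.
If $C\ne C_m$, then $C$ is disjoint from $C_n$ for all $n$ near $m$, and so $\ell(C)<2$.
Thus we need only count the zeros of $\psi(m)-x\cdot m$ on the great circle orthogonal to $x-y$.
There this function is a trigonometric polynomial. Its fifth harmonic is non-zero unless $m_1$ vanishes
on the whole circle, and in that case its third harmonic is non-zero.
\end{proof}

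Choose an infinite sequence of circles $C_n$ independently at random,
and let $M_b$ be the plane graph formed by the first $b$ of them.
Almost surely no three of the circles have a common point.
The sets $\{n:|\gamma\cap C_n|\ge k\}$, for circular arcs $\gamma$ and $k=1,2$, form a semialgebraic family,
which has finite VC-dimension. By the uniform law of large numbers~\cite{VapChe}, almost surely
\begin{equation}
\label{count}
\text{$\gamma$ crosses $M_b$ exactly $b\,\ell(\gamma)+o(b)$ times,}
\end{equation}
uniformly over all circular arcs $\gamma$ in general position.
We fix a sequence with both properties.
Color the faces of $M_b$ properly black and white, and let $G_b$ be the graph with a vertex in each black face
and an edge through each vertex of $M_b$, drawn within the two incident black faces.
Then $M_b$ is the medial graph of $G_b$.

\begin{lemma}
\label{nogrid}
Let $t_b$ be the largest $t$ such that $G_b$ has a $t\times t$ grid minor. Then $\limsup t_b/b<1/2$.
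\end{lemma}

\begin{proof}
Suppose that $t_b\ge(1/2-o(1))b$ along a subsequence; all limits are taken along it.
The grid has a unique drawing in the sphere. Hence there is a quadrilateral $D$, depending on $b$,
and $t_b-2$ disjoint paths of $G_b$, given by the inner rows of the grid, each of which crosses $D$ once
between the interiors of $S_2$ and $S_4$ and continues beyond $D$ at both ends.
The inner columns cross $D$ in the same way between $S_1$ and $S_3$.
For $x\in D$ let $u(x)$ be the fraction of these rows that contain $x$ or separate it from $S_1$ in $D$,
and define $v(x)$ similarly using the columns and $S_2$.
Thus $u=0$ on $S_1$, $u=1$ on $S_3$, $v=0$ on $S_2$ and $v=1$ on $S_4$.

If a circular arc in $D$ crosses $k$ rows, then after a slight perturbation it visits $k$ different black faces,
and so crosses $M_b$ at least $2k-2$ times. The same holds for columns. By (\ref{count}),
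\begin{equation}
\label{lip}
|u(x)-u(y)|\le\ell(\gamma)+o(1)\quad\text{and}\quad|v(x)-v(y)|\le\ell(\gamma)+o(1),
\end{equation}
uniformly over all circular arcs $\gamma\subseteq D$, where $x,y$ are the ends of $\gamma$.

Let $d_i$ denote spherical distance from $S_i$.
The function $d_1-d_3$ has opposite signs on $S_1$ and $S_3$, and $d_2-d_4$ has opposite signs on $S_2$ and $S_4$.
By the Poincar\'e--Miranda theorem they have a common zero in $D$.
It is the center of a closed round disk $B\subseteq D$ that touches two opposite arcs,
say $S_1$ at $x$ and $S_3$ at $y$.
By (\ref{lip}) both arcs of $\partial B$ between $x$ and $y$ have $\ell\ge1-o(1)$.
So along a subsequence $(B,x,y)$ converges to a round disk with two distinct boundary points.
After moving $D,u,v$ by M\"obius transformations that tend to the identity,
we may assume that $B,x,y$ do not depend on $b$; by Lemma~\ref{circles}(ii) this preserves (\ref{lip}).

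Now every circular arc from $x$ to $y$ in $B$ has $\ell\ge1$.
We shall find infinitely many circular arcs from $x$ to $y$ outside $B$ with $\ell\ge1$.
The circles containing them then have $\ell\ge2$, contrary to Lemma~\ref{circles}(iii).

Since $\ell(\partial B)\le2$, the two arcs $\alpha,\beta$ of $\partial B$ from $x$ to $y$ have $\ell=1$.
An arc from $x$ to $y$ through the interior of $B$ divides $D$ into two parts,
and we let $\alpha$ be in the same part as $S_2$.
We measure distances along $\partial B$ by $\ell$.
By (\ref{lip}) the function $u$ converges uniformly on $\partial B$ to the distance $\bar u$ from $x$,
and along a subsequence $v$ converges uniformly to a $1$-Lipschitz function $\bar v:\partial B\to[0,1]$.
Let $\mu=\min\{\bar u,1-\bar u\}$. We may assume that one of the following holds on $\alpha$:
\begin{itemize}
\item[(a)] $\bar v\ge c\mu$ for some constant $c>0$, or
\item[(b)] $\bar v$ is the distance from an interior point $a$ of $\alpha$.
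\end{itemize}
Indeed, (a) holds if $\bar v>0$ on $\alpha$.
If $\bar v<1$ on $\beta$, then (a) holds after we exchange $\alpha,S_2,v$ with $\beta,S_4,1-v$.
Otherwise $\bar v$ vanishes at some $a\in\alpha$ and also takes the value $1$.
As $\ell(\partial B)=2$, it is then the distance from $a$, and we have (a) or (b)
according to whether $a$ is an end of $\alpha$ or not.

Let $\alpha'$ be a circular arc from $x$ to $y$ outside $B$, close to $\alpha$ and independent of $b$.
A M\"obius transformation taking $x,y$ to the poles turns $\alpha,\alpha'$ into meridians.
The arcs of parallels between them correspond to circular arcs, which we call {\em rungs},
joining each interior point $r$ of $\alpha$ to a point $r'$ of $\alpha'$.
By Lemma~\ref{circles}(ii) the rung at $r$ has $\ell\le\kappa\mu(r)$, where $\kappa\to0$ as $\alpha'\to\alpha$.
Call $r$ {\em good} if $\kappa\mu(r)<\min\{\mu(r),\bar v(r)\}$.
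If a rung meets $\partial D$, then it first does so in $S_1\cup S_2\cup S_3$,
at a point where $u\in\{0,1\}$ or $v=0$.
Hence, by (\ref{lip}), for every compact set of good points $r$ and all large $b$
the rungs lie in the interior of $D$, and $u(r'),v(r')$ differ from $\bar u(r),\bar v(r)$
by at most $\kappa\mu(r)+o(1)$.

In case (a) all interior points of $\alpha$ are good once $\kappa<\min\{c,1\}$.
For two such points $r,s$ the subarc of $\alpha'$ from $r'$ to $s'$ lies in $D$ for large $b$, and so
\[
\ell(\alpha')\ge\bar u(s)-\bar u(r)-\kappa\mu(r)-\kappa\mu(s).
\]
Letting $r\to x$ and $s\to y$ we obtain $\ell(\alpha')\ge1$.

In case (b) let $\rho=\mu(a)/10$, and let $r_1,r_2$ be the points of $\alpha$ at distance $\rho$ from $a$.
Take $\alpha'$ so close to $\alpha$ that $\kappa<\rho$ and the subarc $J$ of $\alpha'$ between $r_1'$ and $r_2'$
has $\ell(J)<3\rho$. All interior points of $\alpha$ not strictly between $r_1$ and $r_2$ are good.
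If $J$ misses $\partial D$ for infinitely many $b$, then we conclude as in case (a).
Otherwise consider, for large $b$, the first and last points of $J$ on $\partial D$.
By (\ref{lip}) both satisfy $|u-\bar u(a)|<5\rho$ and $v<5\rho$.
So they are not in $S_1\cup S_3\cup S_4$; they lie in $S_2$, where $v=0$.
Let $r$ be near $x$ and $s$ near $y$. Applying (\ref{lip}) from $r'$ to the first point,
and from the last point to $s'$, we get
\[
\ell(\alpha')\ge\bar v(r)+\bar v(s)-\kappa\mu(r)-\kappa\mu(s).
\]
The right-hand side tends to $\bar v(x)+\bar v(y)=1$.
Thus in both cases $\ell(\alpha')\ge1$ for all $\alpha'$ sufficiently close to $\alpha$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{example}]
By Lemma~\ref{nogrid} there is $\varepsilon>0$ such that $t_b<b/(2+2\varepsilon)$ for all large $b$.
Given a large integer $t$, let $b=\lfloor(2+2\varepsilon)t\rfloor$.
Then $G_b$ has no $t\times t$ grid minor, and by Lemma~\ref{bramble} and Lemma~\ref{circles}(i)
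its tree-width is at least $b-2>(2+\varepsilon)t$.
\end{proof}

We have not determined the best coefficient for tree-width.
By Corollary~\ref{cor:tw} and Theorem~\ref{example} it is greater than $2$ and at most $3$.
Since the proof of Lemma~\ref{nogrid} uses compactness, it gives no explicit value of $\varepsilon$.

\begin{thebibliography}{99}

\bibitem{AlvBer} J.~C.~\'Alvarez Paiva and G.~Berck,
Finsler surfaces with prescribed geodesics, arXiv:1002.0243.

\bibitem{BCK} F.~Balacheff, C.~Croke and M.~G.~Katz,
A Zoll counterexample to a geodesic length conjecture,
{\it Geom.\ Funct.\ Anal.} {\bf19} (2009), 1--10.

\bibitem{CCJPRR} W.~Cames van Batenburg, Q.~Claus, G.~Joret, R.~Petit, J.-F.~Raymond and E.~Robinson,
An improved bound on the treewidth of planar graphs excluding a grid minor, arXiv:2609.15596.

\bibitem{Gri} A.~Grigoriev,
Tree-width and large grid minors in planar graphs,
{\it Discrete Math.\ Theor.\ Comput.\ Sci.} {\bf13} (2011), 13--20.

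\bibitem{GMU} A.~Grigoriev, L.~Marchal and N.~Usotskaya,
On planar graphs with large tree-width and small grid minors,
{\it Electron.\ Notes Discrete Math.} {\bf32} (2009), 35--42.

\bibitem{GuTam} Q.-P.~Gu and H.~Tamaki,
Improved bounds on the planar branchwidth with respect to the largest grid minor size,
{\it Algorithmica} {\bf64} (2012), 416--453.

\bibitem{HHHW} K.~Hendrey, R.~Hickingbotham, J.~Hodor and D.~R.~Wood,
Optimal tree-decompositions with bags of bounded pathwidth, arXiv:2607.27601.

\bibitem{InkTho} T.~Inkmann and R.~Thomas,
Minor-minimal planar graphs of even branch-width,
{\it Combin.\ Probab.\ Comput.} {\bf20} (2011), 73--82.

\bibitem{LipTar} R.~J.~Lipton and R.~E.~Tarjan,
A separator theorem for planar graphs,
{\it SIAM J.\ Appl.\ Math.} {\bf36} (1979), 177--189.

\bibitem{GM10} N.~Robertson and P.~D.~Seymour,
Graph Minors X. Obstructions to tree-decomposition,
{\it J.~Combin.\ Theory Ser.~B} {\bf52} (1991), 153--190.

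\bibitem{GM11} N.~Robertson and P.~D.~Seymour,
Graph Minors XI. Circuits on a surface,
{\it J.~Combin.\ Theory Ser.~B} {\bf60} (1994), 72--106.

\bibitem{RST} N.~Robertson, P.~D.~Seymour and R.~Thomas,
Quickly excluding a planar graph,
{\it J.~Combin.\ Theory Ser.~B} {\bf62} (1994), 323--348.

\bibitem{SeyThoSearch} P.~D.~Seymour and R.~Thomas,
Graph searching and a min-max theorem for tree-width,
{\it J.~Combin.\ Theory Ser.~B} {\bf58} (1993), 22--33.

\bibitem{SeyThoRat} P.~D.~Seymour and R.~Thomas,
Call routing and the ratcatcher,
{\it Combinatorica} {\bf14} (1994), 217--241.

\bibitem{VapChe} V.~N.~Vapnik and A.~Ya.~Chervonenkis,
On the uniform convergence of relative frequencies of events to their probabilities,
{\it Theory Probab.\ Appl.} {\bf16} (1971), 264--280.

\end{thebibliography}

\end{document}
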